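\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Periodic Boussinesq waves and perturbations of arbitrary period]
{Linear stability of periodic waves of the generalized Boussinesq equation under perturbations of arbitrary period}
\author{Claude}
\date{Autonomous unpublished manuscript}

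\begin{abstract}
We determine which positive periodic traveling waves of the Boussinesq equation with nonlinearity $u^p$ are linearly stable under all subharmonic and localized perturbations. For every $p>1$ and every amplitude, this happens if and only if the speed reaches a threshold given explicitly by moments of the profile. For an arbitrary nonlinearity, and for waves whose variance increases with the energy, we prove that stability on the line is equivalent to co-periodic and modulational stability together. An example shows that the equivalence fails without the monotonicity.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the spatially periodic traveling waves of the generalized Boussinesq equation
\begin{equation}\label{B}
u_{tt}+u_{xxxx}-u_{xx}+(f(u))_{xx}=0,
\end{equation}
with $f(u)=u^p$, $p>1$, as the main example. For solitary waves, the border between stability and instability is the speed $\sqrt{p-1}/2$; see Bona and Sachs, \cite{BS}, and Liu, \cite{Liu}. Hakkaev, Stanislavova and Stefanov, \cite{HSS}, used the theory of \cite{SS} to find the corresponding threshold for cnoidal ($p=2$) and dnoidal ($p=3$) waves, when the perturbation has the period $T$ of the wave. They left two questions open: the extension to all $p>1$, and the harder problem of perturbations of period $nT$.

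For perturbations of period $T$ there is by now a general theory. Bronski, Johnson and Kapitula, \cite{BJK}, gave an index formula, and Benzoni-Gavage, Mietka and Rodrigues, \cite{BMR1}, gave criteria in terms of the Hessian of the action. Those criteria were evaluated for small and for long waves in \cite{BMR2, Cou}. For large $n$ there is a further necessary condition: Whitham's modulation system must have real characteristic speeds. This was proved by Benzoni-Gavage, Noble and Rodrigues, \cite{BNR}; see \cite{BJ} for the generalized KdV equation.

Both tests are computed at the origin of the spectral plane. The linearized energy has about $2n$ negative directions, and eigenvalues of opposite Krein signature might collide far from the origin. For related models, such collisions have been controlled by integrability, \cite{BD}, by small amplitude, \cite{HK, ARS}, or by reduction to Hill's equation, \cite{JMMP}. For the KdV equation, even nonlinear stability under localized perturbations is now known, \cite{BdR}. For \eqref{B}, Bronski, Hur and Marangell, \cite{BHM}, locate the possible bifurcations through Floquet discriminants, which are evaluated numerically. We know of no published characterization of the waves that are stable for all $n$ when \eqref{B} is not integrable.

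We give such a characterization for all $p>1$. The two necessary conditions turn out to be sufficient, and together they amount to one explicit inequality for the speed. This depends on the nonlinearity: for a suitable $f$, we construct a wave that passes both tests and is unstable for $n=2$. As in \cite{HSS}, linear stability means spectral stability. We obtain exact conditions for $n=1$ and for all $n$ simultaneously, but not for an individual $n\geq 2$.

The plan is the following. Section \ref{s:waves} describes the waves, and Section \ref{s:results} states the results. In Section \ref{s:prelim}, we use the value of the profile as the independent variable. This turns the eigenvalue problem into a matrix string whose mass is positive except at the two ends. Theorems \ref{t:power} and \ref{t:general} are proved in Section \ref{s:proof}. Section \ref{s:dn} treats the dnoidal waves, and Section \ref{s:example} contains the counterexample.

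\section{The periodic traveling waves}\label{s:waves}

Throughout, $c\neq0$, $w=1-c^2$, and $f$ is smooth near the range of the wave. A periodic wave $\vp(x-ct)$ of \eqref{B} satisfies, for some constants $a,b$,
\begin{equation}\label{profile}
\vp''+g(\vp)=0,\qquad \tfrac12\vp'^2+G(\vp)=b,\qquad G'(s)=g(s)=f(s)-ws-a .
\end{equation}
We consider nonconstant waves. Such a wave oscillates between two simple roots $s_-<s_+$ of $G=b$ and is even about each extremum. We denote its fundamental period by $T=2\ell$ and take $\vp(0)=s_-$. Varying $b$ with $a,c$ fixed gives a smooth family of waves. For a smooth function $F(s)$, independent of $b$, put
\begin{equation}\label{moments}
\si(F)=\int_0^\ell F(\vp)\,dx,\qquad \rho(F)=-\p_b\,\si(F).
\end{equation}
Let $m=\si(s)/\si(1)$ be the mean of the wave and $\cV=\si((s-m)^2)$ its unnormalized variance. Since $\si(s-m)=0$, our monotonicity hypothesis can be written as
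\begin{equation}\label{V}
\p_b\cV=-\rho((s-m)^2)>0 .
\end{equation}
It follows from a condition that Schaaf, \cite{Sch}, introduced for the monotonicity of the period.

\begin{lemma}\label{l:V}
Suppose that on $[s_-,s_+]$ we have $g''>0$, and $5g''^2>3g'g'''$ wherever $g'>0$. Then \eqref{V} holds. In particular, it holds for every positive wave if $f(u)=u^p$, $p>1$ and $|c|<1$.
\end{lemma}

\begin{proof}
For this proof, place the maximum of each wave at $x=0$, so that $\vp$ decreases on $[0,\ell]$. Let $\zeta=\p_b\vp$, $\eta=-\zeta'$ and $\gamma=g'(\vp)$. Then
\[
\eta'=\gamma\zeta,\qquad \eta(0)=0,\qquad g(\vp)\zeta-\vp'\eta=1 .
\]
As $g$ is convex and $g(s_-)<0$, we have $g'>0$ wherever $g>0$. Hence $\eta'(0)>0$. We claim that $\eta\geq0$ on $[0,\ell]$.

Suppose that $\eta$ has a first zero $x_0\in(0,\ell]$. There $g(\vp)\zeta=1$ and $\gamma\zeta\leq0$, so $\zeta(x_0)<0\leq\gamma(x_0)$. If $\gamma(x_0)>0$, then $\gamma>0$ on $[0,x_0]$ and $(\eta'/\gamma)'+\eta=0$. On the other hand, $\eta_0=-\gamma^{1/3}\vp'\geq0$ satisfies
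\[
(\eta_0'/\gamma)'+\eta_0=\tfrac19\,\vp'^3\gamma^{-8/3}\,(5g''^2-3g'g''')(\vp)<0\quad\text{on }(0,x_0).
\]
So $(\eta_0'\eta-\eta_0\eta')/\gamma$ decreases strictly from $0$. At $x_0$ it equals $-\eta_0\zeta\geq0$, a contradiction. Thus $\gamma(x_0)=0$. Beyond $x_0$ we then have $\gamma<0$, and the equation $\zeta''=-\gamma\zeta$ keeps $\zeta$ negative and decreasing. The claim follows.

Differentiating $\vp'(\ell)=0$ in $b$ gives $\vp''(\ell)\p_b\ell=\eta(\ell)$, so $\p_b\ell\geq0$. Both $\vp$ and $\zeta$ are nonincreasing and nonconstant, and Chebyshev's inequality gives
\[
\p_b\cV=2\int_0^\ell(\vp-m)\zeta\,dx+(s_--m)^2\p_b\ell>0 .
\]
For $f=u^p$, we have $g'''\leq0$ if $p\leq2$, and $3g'g'''\leq3f'f'''<5f''^2$ if $p>2$.
\end{proof}

\section{Results}\label{s:results}

\subsection{The linear stability problem}
Linearizing \eqref{B} in the moving frame, and writing the perturbation as $e^{\la t}z'(x)$, one arrives as in \cite{HSS} at
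\begin{equation}\label{EV}
\la^2z-2c\la z'-(\cL z')'=0,\qquad \cL=-\p_x^2+w-f'(\vp).
\end{equation}

\begin{definition}
The wave is unstable at the Floquet exponent $\xi\in\R$ if \eqref{EV} has a nonzero solution with $\Re\la>0$ and $z(x+T)=e^{i\xi}z(x)$. It is
\begin{itemize}
\item $nT$-stable, if it is stable at every $\xi\in\frac{2\pi}{n}\mathbf Z$;
\item stable on the line, if it is stable at every $\xi\in\R$;
\item modulationally stable, if no such solution has $(\la,\xi)$ near $(0,0)$.
\end{itemize}
\end{definition}

For $n=1$ this is the definition in \cite{HSS}, because a periodic solution with $\la\neq0$ has mean zero. Stability on the line means that there is no spectrum with $\Re\la>0$ for perturbations in $L^2(\R)$, \cite{Gar}. The symmetry $(\la,z(x))\mapsto(-\bar\la,\bar z(-x))$ preserves $\xi$. Hence stability at $\xi$ means that all eigenvalues are purely imaginary.

For a symmetric matrix $F$, we write $F(x,x')=x^TFx'$ and $F(x)=F(x,x)$. The numbers of its positive and negative eigenvalues are $n_\pm(F)$. Let $e_1,e_2$ be the standard basis of $\R^2$ and $e(s)=(1,s)^T$. We identify $h\in\R^2$ with the affine function $h(s)=h\cdot e(s)$. Put
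\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad B=J\otimes J,\qquad v(s)=e(s)\otimes e(s),\qquad v_*(s)=e(s)\otimes e_2 .
\]
The matrix $B$ is symmetric, $B^2=I$, $n_\pm(B)=2$, and $B(h\otimes k)=0$ for all $h,k$. Our basic object is the symmetric $4\times4$ matrix
\begin{equation}\label{Sigma}
\Sigma=\rho(vv^T)+c^{-2}\si(v_*v_*^T),\qquad
\Sigma(h\otimes k)=\rho(h^2k^2)+c^{-2}k_2^2\,\si(h^2).
\end{equation}
Finally, define
\begin{equation}\label{Theta}
\Theta(\vp)=\max_h\ \inf_{\tau\in\R}\
\frac{\p_b\int_0^T h(\vp)^2(\vp-\tau)^2\,dx}{\int_0^T h(\vp)^2\,dx}\ \in[-\infty,\infty),
\end{equation}
where $h$ runs over the nonzero affine functions that are nonnegative on $[s_-,s_+]$. The maximum exists by upper semicontinuity. It depends only on $\si(s^j)$, $j\leq2$, and $\rho(s^j)$, $j\leq4$.

\subsection{Formulation of the main results}

\begin{theorem}\label{t:power}
Let $f(u)=u^p$ with $p>1$. Let $\Phi$ be a positive nonconstant periodic solution of $\Phi''-\Phi+\Phi^p=a_0$, $a_0\in\R$. Consider the waves
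\[
\vp_c(x)=w^{1/(p-1)}\Phi(\sqrt w\,x),\qquad 0<|c|<1 .
\]
Put $c_\infty=(1+\Theta(\Phi))^{-1/2}$ if $\Theta(\Phi)>0$, and $c_\infty=1$ otherwise.
\begin{enumerate}
\item If $|c|\geq c_\infty$, then $\vp_c$ is stable on the line and $nT$-stable for every $n$.
\item If $|c|<c_\infty$, then $\vp_c$ is $nT$-unstable for all sufficiently large $n$.
\item The wave $\vp_c$ is $T$-stable if and only if $c^2\Delta_2+(1-c^2)\cV\Delta_1\geq0$. Here $\cV$ and $\Delta_j=\det(\rho(s^{i+k}))_{0\leq i,k\leq j}$ are computed from $\Phi$.
\end{enumerate}
\end{theorem}

Every positive periodic wave with $0<|c|<1$ has this form. Theorem \ref{t:power} is a case of the next result, in which $f$ is arbitrary.

\begin{theorem}\label{t:general}
Let $\vp$ be a periodic wave of \eqref{B} that satisfies \eqref{V}. The following are equivalent:
\begin{itemize}
\item[(a)] $\vp$ is $nT$-stable for every $n$, or equivalently, stable on the line;
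\item[(b)] $\vp$ is $T$-stable and modulationally stable;
\item[(c)] $\det\Sigma>0$ and the eigenvalues of $B\Sigma$ are real;
\item[(d)] $c^2\,\Theta(\vp)\geq1$.
\end{itemize}
If they fail, $\vp$ is $nT$-unstable for all large $n$. Moreover, $\vp$ is $T$-stable if and only if $\det\Sigma\geq0$.
\end{theorem}

When $\det\Sigma\neq0$, the eigenvalues $\mu_j$ of $B\Sigma$ give the four spectral curves $\la\sim i\xi/(2c\mu_j)$ through the origin. By \cite{BNR}, their reality expresses the weak hyperbolicity of Whitham's system. We will not use this interpretation.

For the dnoidal waves of \cite{HSS}, the threshold can be written with the complete elliptic integrals $K=K(\ka)$ and $E=E(\ka)$. Let $\ka'^2=1-\ka^2$.

\begin{corollary}\label{c:dn}
Let $p=3$ and $\Phi=\sqrt2\,\alpha\,dn(\alpha x;\ka)$ with $\alpha=(2-\ka^2)^{-1/2}$. Put
\[
R_0=\frac{(2-\ka^2)E-2\ka'^2K}{\ka^4\ka'^2},\qquad R_2=\frac{(2-\ka^2)K-2E}{\ka^4}.
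\]
Then $0<c_\infty<1$ for every $\ka\in(0,1)$, and
\[
\frac1{c_\infty^2}=1+\max_{t>\sqrt{R_2/R_0}}\ \frac{2-\ka^2}{E+\pi t+Kt^2}
\left(\ka'^2R_0-R_2t^2-\frac{4R_2^2t^2}{R_0t^2-R_2}\right).
\]
Also $c_\infty\to1$ as $\ka\to0$, and $c_\infty\to\sqrt2/2$ as $\ka\to1$.
\end{corollary}

\noindent{\bf Remark:} The second limit is the threshold for the solitary wave. As $\ka\to0$, the threshold for $T$-stability tends to $0$ while $c_\infty\to1$. For small dnoidal waves, then, almost the whole range of $T$-stable speeds is lost under perturbations of long period.

\medskip
Our last result shows that \eqref{V} cannot be dropped from Theorem \ref{t:general}.

\begin{theorem}\label{t:example}
There are a smooth $f$ and a periodic wave of \eqref{B}, with $0<c<1$, that is $T$-stable and modulationally stable but $2T$-unstable. For this wave, $\det\Sigma>0$ and $B\Sigma$ has four distinct real eigenvalues.
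\end{theorem}

\section{Preliminaries}\label{s:prelim}

Hypothesis \eqref{V} is not used in this section.

\subsection{Reduction to a matrix string}
Let $z$ solve \eqref{EV} with $\la\neq0$. Put $\La=c\la$ and $y=\vp'z''-\vp''z'$. Since $\cL\vp'=0$, we have $y'=-\vp'\cL z'$. Where $\vp'\neq0$, take $s=\vp(x)$ as the independent variable. Then
\[
z_{ss}=y/\vp'^3,\qquad y_{ss}=2\La z_s-\la^2z/\vp' .
\]
Write $\chi(s)=1/|\vp'|=(2b-2G(s))^{-1/2}$. The vector $\psi=(y-\La sz,\ \La z)^T$ satisfies
\[
\psi_{ss}=\pm\La J\,(\chi^3ee^T+c^{-2}\chi\, e_2e_2^T)\,\psi,
\]
where $\pm$ is the sign of $\vp'$. For $\Psi=e_1\otimes(\psi-s\psi_s)+e_2\otimes\psi_s$, this becomes
\begin{equation}\label{string}
\Psi_s=\pm\La B\,(\chi^3vv^T+c^{-2}\chi\, v_*v_*^T)\,\Psi .
\end{equation}

The density $\chi^3$ is not integrable at $s_\pm$. To pass the turning points, let $\zeta_-$ and $\zeta_+$ be the derivatives $\p_b\vp$ taken with the position of the minimum, respectively the maximum, held fixed. They solve $\cL\zeta=0$ and $\vp'\zeta'-\vp''\zeta=1$, and each is even about its turning point. So $r_\pm=\zeta_\pm/\vp'$ is odd about that point. On $0<x<\ell$ we regard $r_\pm$ as functions of $s$. They are primitives of $\chi^3$, and $\pm r_\pm\sim C_\pm|s-s_\pm|^{-1/2}$ near $s_\pm$, with $C_\pm>0$.

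For small $\delta>0$, put $s_\pm^\delta=s_\pm\mp\delta$ and introduce the \emph{negative} masses $m_\pm^\delta=\mp r_\pm(s_\pm^\delta)$. Let $\mathcal U_\delta(\La)$ be the propagator of \eqref{string}, with the plus sign, from $s_-^\delta$ to $s_+^\delta$. Set
\[
M_\delta(\La)=\big(I+\La m_+^\delta Bvv^T(s_+^\delta)\big)\ \mathcal U_\delta(\La)\ \big(I+\La m_-^\delta Bvv^T(s_-^\delta)\big).
\]

\begin{lemma}\label{l:string}
For smooth $F$,
\begin{equation}\label{fp}
\rho(F)=\lim_{\delta\to0}\Big(m_-^\delta F(s_-^\delta)+\int_{s_-^\delta}^{s_+^\delta}\chi^3F\,ds+m_+^\delta F(s_+^\delta)\Big).
\end{equation}
The matrices $M_\delta$ converge locally uniformly to an entire function $M(\La)=I+\La B\Sigma+O(\La^2)$ with $\det M=1$. For $\la\neq0$, the monodromy matrix of \eqref{EV} is similar to $M(-\La)^{-1}M(\La)$.
\end{lemma}

\begin{proof}
Fix $\bar s\in(s_-,s_+)$. The part of $\si(F)$ where $\vp<\bar s$ has $b$-derivative $\int_{s_-}^{\bar s}F'r_-\,ds-(Fr_-)(\bar s)$. The other part has $b$-derivative $\int_{\bar s}^{s_+}F'r_+\,ds+(Fr_+)(\bar s)$. Integration by parts gives \eqref{fp}.

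The vector $\Psi$ is an invertible linear function of $(z,z_s,y,y_s)$. In it $z_s$ enters through the term $\La z_sBv$, and $v^T\Psi=y$. Near a turning point, let $r=\zeta/\vp'$ be the corresponding odd function, and set
\[
\hat\Psi=(I-\La rBvv^T)\Psi .
\]
This replaces $z_s$ by $z_s-ry=z'\zeta'-z''\zeta$. The quantities $z$, $z'\zeta'-z''\zeta$, $y$ and $y_s=-\cL z'$ are smooth coordinates on the Cauchy data of \eqref{EV}, also at the turning point. Hence so is $\hat\Psi$. Since $B(v,v)=B(v,v_s)=B(v,v_*)=0$, on $0<x<\ell$ we find
\begin{equation}\label{regular}
\hat\Psi_s=\La B\,\big(-r\,(vv^T)_s+c^{-2}\chi\,v_*v_*^T\big)\hat\Psi .
\end{equation}
These coefficients are integrable and traceless. The matrix $M_\delta$ maps $\hat\Psi(s_-^\delta)$ to $\hat\Psi(s_+^\delta)$, so it converges to the propagator $M(\La)$ from $x=0$ to $x=\ell$. On $\ell<x<T$, both $\vp'$ and $r$ change sign. Thus the propagator from $x=T$ back to $x=\ell$ is $M(-\La)$. Finally, $M'(0)=B\Sigma$ by \eqref{fp}.
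\end{proof}

The nonzero eigenvalues at exponent $\xi$ therefore correspond to the zeros $\La\neq0$ of
\[
D(\La,\xi)=\det\big(M(-\La)^{-1}M(\La)-e^{i\xi}\big).
\]
For real $\la$, an eigenfunction satisfies $\la^2\|z\|^2+\langle\cL z',z'\rangle=0$, which is impossible for large $\la$. So $D(\cdot,\xi)\not\equiv0$. By Hurwitz's theorem, \emph{the set of unstable exponents $\xi$ is open}.

If $F(s_\pm)=0$, then \eqref{fp} reduces to $\rho(F)=\int\chi^3F\,ds$. With $h_-=s-s_-$ and $h_+=s_+-s$, this gives two positivity properties:
\begin{gather}
\Sigma(h_-\otimes k,\ h_+\otimes k)>0\quad\text{for all }k\neq0,\label{P1}\\
\Sigma>0\ \text{ on }\ \Pi=\operatorname{span}\{h_-\otimes h_+,\ h_+\otimes h_-\}=\{\Psi: v(s_\pm)^T\Psi=0\}.\label{P2}
\end{gather}
By \eqref{Sigma} and \eqref{P2}, the inequality $c^2\Theta\geq1$ is equivalent to the condition
\begin{equation}\label{S}
\text{for some affine $h>0$ on $[s_-,s_+]$,}\quad \Sigma(h\otimes k)\leq0\ \text{ for all }k .
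\end{equation}

\subsection{Approximation by finite chains}
As in the classical theory of strings, \cite{KK}, we replace the mass by finitely many beads. A \emph{chain} is a sequence of vectors $v_i=e(s_i)\otimes u_i$, $0\leq i\leq N$, that span $\R^4$. We require
\[
s_0<s_1\leq\dots\leq s_{N-1}<s_N,
\]
and that $u_0,u_N\in\R^2$ be independent. Put $\ve_0=\ve_N=-1$, and $\ve_i=1$ otherwise. Let $\ve=\diag(\ve_i)$, and let $V$ be the matrix with columns $v_i$. To a chain we attach
\begin{gather*}
M(\La)=(I+\La\ve_NBv_Nv_N^T)\cdots(I+\La\ve_0Bv_0v_0^T),\qquad \Sigma=V\ve V^T,\\
W=V^TBV,\qquad W_{ij}=(s_i-s_j)\,u_i^TJu_j ,
\end{gather*}
and we define $D$ as before. On $\mathbf C^{N+1}$ we use the indefinite product $[x,x']=x'^*\ve x$, and write $[x]=[x,x]$. It has exactly two negative squares.

\begin{lemma}\label{l:approx}
For every wave there are chains, with nodes in $[s_-,s_+]$, such that $M_j\to M$ locally uniformly. They can be chosen so that, on any subspace where $\Sigma\leq0$, we have $\Sigma_j<0$ for large $j$.
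\end{lemma}

\begin{proof}
In $M_\delta$, lower both end masses by $1/j$. Replace $\mathcal U_\delta$ by an Euler product, with one factor for $v$ and one for $v_*$ at the midpoint of each step. If $\delta$ and then the step are small enough, we have $M_j\to M$ and
\[
\Sigma_j=\Sigma-j^{-1}\big(vv^T(s_-)+vv^T(s_+)\big)+O(j^{-2}).
\]
By \eqref{P2}, a subspace where $\Sigma\leq0$ meets $\Pi$ trivially. So the bracket is positive definite on it.
\end{proof}

\begin{lemma}\label{l:pencil}
For a chain, let $0<\theta<\pi$, $C=\cos\theta$, $\La\neq0$ and $\mu=i\sin\theta/\La$. In the variables $\alpha_0,\dots,\alpha_{N-1},\beta_1,\dots,\beta_N$, consider the forms
\[
\cH=-\alpha_0^2-\beta_N^2+\sum_{0<i<N}\frac{\alpha_i^2+\beta_i^2-2C\alpha_i\beta_i}{1-C^2},\qquad
\cK=2\sum_{i>j}W_{ij}\beta_i\alpha_j .
\]
Then $D(\La,2\theta)=0$ if and only if $\mu\cH-\cK$ is singular.
\end{lemma}

\begin{proof}
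Let $\Psi^\pm$ evolve by the successive factors of $M(\pm\La)$. Make the invertible change
\[
U=\frac{\Psi^+-\Psi^-}{2i},\qquad \tilde U=\frac{e^{i\theta}\Psi^--e^{-i\theta}\Psi^+}{2i}.
\]
Then $D(\La,2\theta)=0$ means that some nonzero solution has $U=0$ before the first factor and $\tilde U=0$ after the last. The $j$-th factor does not change the numbers $U_j=v_j^TU$ and $\tilde U_j=v_j^T\tilde U$. It adds $\mu^{-1}\alpha_jBv_j$ to $U$ and $-\mu^{-1}\beta_jBv_j$ to $\tilde U$, where
\[
\alpha_j=\ve_j(\tilde U_j+CU_j),\qquad \beta_j=\ve_j(U_j+C\tilde U_j).
\]
So the problem is equivalent to
\[
\mu U_i=\sum_{j<i}W_{ij}\alpha_j,\qquad \mu\tilde U_j=\sum_{i>j}W_{ij}\beta_i .
\]
Two of these equations say that $U_0=\tilde U_N=0$. The others say that the gradient of $\mu\cH-\cK$ vanishes.
\end{proof}

We also need a count of Krein signatures, of the kind found in \cite{GLR}.

\begin{lemma}\label{l:real}
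Let $\cH,\cK$ be real symmetric, with $\cH$ invertible and $n_-(\cH)=2$. If $n_-(d\cH\pm\cK)\leq1$ for some $d>0$ and both signs, then $\cH^{-1}\cK$ has real spectrum.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the sum of the root spaces of the nonreal eigenvalues, and $\mathcal X'$ that of the real ones. These spaces are orthogonal for $\cH$ and $\cK$. The forms $\cH$ and $d\cH\pm\cK$ are nondegenerate on $\mathcal X$ and vanish on the half of $\mathcal X$ that belongs to the upper half-plane. So they all have the same signature $(j,j)$ on $\mathcal X$. If $j\geq1$, then $j=1$ and $d\cH\pm\cK\geq0$ on $\mathcal X'$. Hence $\cH\geq0$ on $\mathcal X'$, which contradicts $n_-(\cH)=2$.
\end{proof}

\section{Linear stability: proof of Theorem \ref{t:power} and Theorem \ref{t:general}}\label{s:proof}

The theorems follow from three propositions. Only the last uses \eqref{V}.

\begin{proposition}\label{p:suff}
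If \eqref{S} holds, the wave is stable on the line.
\end{proposition}

\begin{proposition}\label{p:low}
\begin{enumerate}
\item If $n_+(\Sigma)\leq2$, the wave is $T$-stable.
\item If $\det\Sigma<0$, the wave is $T$-unstable.
\item If the wave is modulationally stable, then $B\Sigma$ is invertible and has real eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:nec}
If \eqref{V} holds, $\det\Sigma>0$, and $B\Sigma$ has real eigenvalues, then \eqref{S} holds.
\end{proposition}

We first deduce Theorem \ref{t:general}. A nonempty open set of exponents meets $\frac{2\pi}{n}\mathbf Z$ for all large $n$. This gives the equivalence within (a) and the statement about large $n$. Clearly (a) implies (b). Proposition \ref{p:low} gives (b)$\Rightarrow$(c), Proposition \ref{p:nec} gives (c)$\Rightarrow$(d), and Proposition \ref{p:suff} gives (d)$\Rightarrow$(a). By \eqref{V}, $\Sigma((s-m)\otimes1)<0$. So $\det\Sigma\geq0$ forces $n_+(\Sigma)\leq2$, and the last statement follows from Proposition \ref{p:low}.

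For Theorem \ref{t:power}, Lemma \ref{l:V} gives \eqref{V}. Rescaling $x$ and $s$ shows that $\Theta(\vp_c)=\Theta(\Phi)/w$, which gives (1) and (2). It also shows that the matrix $\Sigma$ of $\vp_c$ is congruent to the matrix \eqref{Sigma} of $\Phi$, with $c^{-2}$ replaced by $w/c^2$.

To find its determinant, attach to $\Psi\in\R^4$ the quadratic polynomial $Y(s)=v(s)^T\Psi$ and the affine function $Z(s)=v_*(s)^T\Psi$. The slope of $Z$ is the coefficient $Y_2$ of $s^2$ in $Y$. Thus $(Y,Z(m))$ are coordinates on $\R^4$, and
\begin{equation}\label{split}
\Sigma(\Psi)=\rho(Y^2)+c^{-2}\cV\,Y_2^2+c^{-2}\si(1)\,Z(m)^2 .
\end{equation}
So $\det\Sigma$ has the sign of $\Delta_2+c^{-2}\cV\Delta_1$, and (3) follows.

\subsection{Proof of Proposition \ref{p:suff}}
By Lemma \ref{l:approx} and Hurwitz's theorem, it is enough to take a chain with $\Sigma(h\otimes k)\leq0$ for all $k$, and to show that $D(\La,\xi)\neq0$ for $\Re\La\neq0$ and $0<\xi<2\pi$. Stability of the wave at $\xi=0$ then follows because the unstable set is open. The substitution $\beta\mapsto-\beta$ changes the signs of both $C$ and $\cK$. So by Lemmas \ref{l:pencil} and \ref{l:real}, it suffices to find $d>0$ such that
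\begin{equation}\label{goal}
n_-(d\cH-\cK)\leq1\quad\text{for all }C\in(-1,1).
\end{equation}

\subsubsection{Normalization}
The existence of such a $d$ depends only on $W$, up to a nonzero real factor. Replace $u_i$ by $h(s_i)u_i$ and $s_i$ by $\int_{s_0}^{s_i}h^{-2}\,ds$. This preserves $W$, because
\[
\int_{s_j}^{s_i}h^{-2}\,ds=\frac{s_i-s_j}{h(s_i)h(s_j)}.
\]
The hypothesis becomes $\sum\ve_iu_iu_i^T\leq0$. After a dilation in $s$ and a linear change in $\R^2$, we have $s_0=0$, $s_N=1$, $u_0=e_1$, $u_N=e_2$ and $\sum_{0<i<N}u_iu_i^T\leq I$. By inserting two more interior beads, we can arrange that
\begin{equation}\label{normal}
\sum_{0<i<N}u_iu_i^T=I .
\end{equation}
This is permitted, since the old forms $\cH,\cK$ are restrictions of the new ones. We call such a chain \emph{normalized}.

Put $G_i=\ve_iu_iu_i^T$ and $S_j=\sum_is_i^jG_i$, so that $S_0=0$. The matrix $S=\sum_{0<i<N}s_iu_iu_i^T$ satisfies $0<S<I$, and $S_1=S-e_2e_2^T$. We choose
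\[
d=\sqrt{-\det S_1}=\sqrt{e_1^TSe_1-\det S}\ \in(0,1).
\]
Finally, let $A$ be the antisymmetric matrix
\[
A_{ij}=\operatorname{sgn}(i-j)\,W_{ij}=|s_i-s_j|\,u_i^TJu_j .
\]

\subsubsection{Two inequalities for normalized chains}

\begin{lemma}\label{l:W}
$n_-(d\ve\mp W)\leq1$ for both signs.
\end{lemma}

\begin{proof}
The two Schur complements of $\begin{pmatrix}d\ve&V^T\\V&\pm B\end{pmatrix}$ show that $n_-(d\ve\mp W)=n_+(\Sigma\mp dB)$. Now
\[
\Sigma\mp dB=\begin{pmatrix}0&S_1\pm dJ\\S_1\mp dJ&S_2\end{pmatrix},\qquad \det(S_1\pm dJ)=\det S_1+d^2=0 .
\]
Take $k\neq0$ with $(S_1\pm dJ)k=0$. Then $S_1(k)=0$, so
\[
S_2(k)=(S_2-S_1)(k)=-\sum_i s_i(1-s_i)(u_i\cdot k)^2\leq0 .
\]
Hence $\Sigma\mp dB\leq0$ on the three-dimensional space $\R^2\times\R k$.
\end{proof}

The second inequality is the main step.

\begin{lemma}\label{l:A}
$[Aq]\leq d^2[q]$ for all $q$.
\end{lemma}

\begin{proof}
The matrix $X=i\ve A$ is self-adjoint for $[\cdot,\cdot]$, and $[Xq]=[Aq]$. Since $\bar X=-X$, its spectrum is symmetric about both axes. We locate the spectrum by computing two traces.

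\emph{Step 1: the traces.} The matrix $B\Sigma$ is block triangular with diagonal blocks $\mp JS_1$. So its eigenvalues are $d,d,-d,-d$, and these are the nonzero eigenvalues of $\ve W$. Therefore
\begin{equation}\label{tr2}
\tr X^2=\tr(\ve W)^2=4d^2 .
\end{equation}
The sums for $\tr X^4$ and $\tr(\ve W)^4$ have the same terms up to sign. The signs differ exactly when the four indices are distinct and cyclically monotone, and each set of four indices has eight such arrangements. Thus
\begin{equation}\label{tr4}
\tr X^4=4d^4+16\,\mathcal I,
\end{equation}
\[
\mathcal I=\sum_{i<j<k<l}(s_j-s_i)(s_k-s_j)(s_l-s_k)(s_l-s_i)\tr(JG_iJG_jJG_kJG_l).
\]

\emph{Step 2: $\mathcal I\geq0$.} Four points $0<x_1<\dots<x_4<1$ cut $[0,1]$ into five intervals. Let $P_0,\dots,P_4$ be the sums of the $G_i$ over the nodes in these intervals. Then
\begin{equation}\label{cuts}
\mathcal I=2\int_{x_1<\dots<x_4}\ \sum_{1\leq j<k\leq3}\tr(JP_0JP_jJP_kJP_4)\,dx .
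\end{equation}
Indeed, take four nodes with gaps $l_1,l_2,l_3$. They contribute to the integrand when all cuts lie between the outer two nodes and each gap contains a cut. The set of such cuts has measure $l_1l_2l_3(l_1+l_2+l_3)/2$.

We show that the integrand is nonnegative. The matrices $P_1,P_2,P_3$ are positive semidefinite. If their sum $P$ is singular, they are multiples of one rank-one matrix, and $P_jJP_k=0$. So assume $P>0$. By \eqref{normal}, each of $P_0$ and $-P_4=P_0+P$ lies between $-e_1e_1^T$ and $e_2e_2^T$, and hence has nonpositive determinant.

The integrand is invariant under a simultaneous congruence by $SL_2(\R)$. Use one to diagonalize both $P$ and $P_0$, exchanging the axes if necessary. The signs of the determinants then give
\[
P_0=\diag(-a_1,a_2),\qquad -P_4=\diag(-a_1',a_2'),\qquad a_1,a_2,a_1',a_2'\geq0 .
\]
Write $P_j=\begin{pmatrix}\alpha_j&\gamma_j\\\gamma_j&\beta_j\end{pmatrix}$ for $j=1,2,3$. Then $\gamma_1+\gamma_2+\gamma_3=0$, so $\sum_{j<k}\gamma_j\gamma_k=-\frac12\sum\gamma_j^2$. The integrand equals
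\begin{equation}\label{positive}
\sum_{j<k}\big(a_1a_2'\,\beta_j\alpha_k+a_1'a_2\,\alpha_j\beta_k\big)+\tfrac12(a_1a_2'+a_1'a_2)\sum_j\gamma_j^2\ \geq0 .
\end{equation}

\emph{Step 3: a deformation.} For $0\leq\tau\leq1$, multiply the interior vectors $u_i$ by $\sqrt\tau$. Add a bead with vector $\sqrt{1-\tau}\,e_2$ at $s=1/3$, and a bead with vector $\sqrt{1-\tau}\,e_1$ at $s=2/3$. These chains are normalized, and $X$ and $d$ are continuous in $\tau$.

For $\tau<1$ we have $\mathcal I>0$. To see this, take $x_1$ near $0$, $x_4$ near $1$, and $1/3<x_2<x_3<2/3$. Then $P_0=-e_1e_1^T$ and $P_4=-e_2e_2^T$, and \eqref{positive} is at least $\beta_1\alpha_3\geq(1-\tau)^2$.

Call $\tau$ \emph{good} if $X$ has a real eigenvalue $\mu>d$ with an eigenvector $x$ such that $[x]<0$. In that case $X\bar x=-\mu\bar x$, and $x,\bar x$ span a negative plane. Its orthogonal complement is positive definite and invariant. By \eqref{tr2} and the symmetry of the spectrum, the eigenvalues on the complement lie in $(-d,d)$. So for good $\tau$ the spectrum is real, $\mu$ is simple, and $[Xq]\leq d^2[q]$.

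The value $\tau=0$ is good. There $d=2/3$, and on the coordinates of the two beads with vector $e_1$, the matrix $X^2$ acts as the square of $\frac13\begin{pmatrix}-3&-1\\1&1\end{pmatrix}$. Hence $X^2x=\mu^2x$ with $\mu=(1+\sqrt3)/3>d$ and $x=(1,\sqrt3-2)$. The eigenvector $x+Xx/\mu$ of $X$ has square $2[x]<0$.

The good set is open, since a simple real eigenvalue of $X$ stays real. It is also closed in $[0,1)$. At a limit point the spectrum is real, and by \eqref{tr2} and \eqref{tr4} its largest element $\mu$ satisfies
\[
4d^2\mu^2\geq\tr X^4>4d^4 .
\]
So $\mu>d$, and $\mu$ is simple by \eqref{tr2}. Its eigenvector has $[x]\leq0$ by continuity, and $[x]\neq0$ because $\mu$ is simple and real. Thus every $\tau<1$ is good. Letting $\tau\to1$ proves the lemma.
\end{proof}

\subsubsection{Proof of \eqref{goal}}
For $0<i<N$, put $\alpha_i=p_i+q_i$ and $\beta_i=p_i-q_i$. Let $x_*=(\alpha_0,\beta_N)$ and $t=\tan(\theta/2)$. Then
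\[
d\cH-\cK=d(1+t^2)|p|^2+d(1+t^{-2})|q|^2-\cR,\qquad \cR=\cK+d|x_*|^2 .
\]
If $\hat p,\hat q\in\R^{N+1}$ are any extensions of $p,q$ with $\hat p_0+\hat q_0=\alpha_0$ and $\hat p_N-\hat q_N=\beta_N$, then
\begin{equation}\label{Kpq}
\cK=W(\hat p)-W(\hat q)+2\hat p^TA\hat q .
\end{equation}
For $p=q=0$ we have $\cR=d|x_*|^2+2\alpha_0\beta_N$. This has signature $(1,1)$, since $d<1$. Eliminating $x_*$ at the critical point of $\cR$ leaves a Schur complement $\cR_+(p)+\cR_-(q)+2p^T\mathcal Zq$. Hence
\begin{equation}\label{schur}
n_-(d\cH-\cK)=1+n_-\Big(d(1+t^2)|p|^2+d(1+t^{-2})|q|^2-\cR_+(p)-\cR_-(q)-2p^T\mathcal Zq\Big).
\end{equation}

For $q=0$, take $\hat q=0$. Then $d|p|^2-\cR=(d\ve-W)(\hat p)$. By Lemma \ref{l:W}, the variable $x_*$ already accounts for the only negative square of this form. So $\cR_+(p)\leq d|p|^2$. For $p=0$, take $\hat p=0$. Then $d|q|^2-\cR=(d\ve+W)(\hat q)$, and likewise $\cR_-(q)\leq d|q|^2$.

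In the latter case, let $\hat q$ correspond to the critical value of $x_*$. Then $(W\hat q)_i=d\hat q_i$ for $i=0,N$, and so $|(A\hat q)_i|=d|\hat q_i|$ for these two indices. By \eqref{Kpq}, $\mathcal Zq$ consists of the interior components of $A\hat q$. Therefore Lemma \ref{l:A} gives
\[
|\mathcal Zq|^2-d^2|q|^2=[A\hat q]-d^2[\hat q]\leq0 .
\]
The form on the right of \eqref{schur} is thus at least $d\,(t|p|-|q|/t)^2\geq0$. This proves \eqref{goal} and the proposition. \qed

\subsection{Proof of Proposition \ref{p:low}}
These statements are versions of known criteria, \cite{BJK, BMR1, BNR}. We prove them in our normalization, without nondegeneracy assumptions.

(1) By Lemma \ref{l:approx}, it suffices to treat a chain for which $\Sigma<0$ on some plane. The image of that plane under $\ve V^T$ is a negative plane for $[\cdot,\cdot]$, orthogonal to $\ker V$. So $\ker V$ is positive definite.

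Suppose that $M(\La)\Psi=M(-\La)\Psi$, with $\Psi\neq0$ and $\La\neq0$. Let $L$ be the strictly lower triangular part of $W$. Let $\Psi^\pm$ evolve from $\Psi$ as in Lemma \ref{l:pencil}, and set $x_i^\pm=\ve_iv_i^T\Psi^\pm$ at the $i$-th step. Then $\ve x^\pm=V^T\Psi\pm\La Lx^\pm$. For $p=x^++x^-$ and $q=x^+-x^-$, we get
\[
Vp=0,\qquad \ve q=\La Lp,\qquad \ve p=2V^T\Psi+\La Lq .
\]
Here $p\neq0$, since $V^T$ is injective. From $Wp=0$ we have $Lp=-L^Tp$. So $q_0=q_N=0$, and $[q]\geq0$. Finally,
\[
0<[p]=\La\,p^*Lq=-(\La/\bar\La)\,[q],
\]
which forces $\Re\La=0$.

(2) This is the parity argument of \cite{BMR1}. By Lemma \ref{l:string},
\begin{equation}\label{Dlow}
D(\La,\xi)=\det(2\La B\Sigma-i\xi)+O\big((|\La|+|\xi|)^5\big).
\end{equation}
So $D(c\la,0)<0$ for small $\la>0$. For large $\la>0$, deform \eqref{EV} linearly to $z''''+\la^2z=0$. By the energy identity, no periodic solution appears along the way. The multipliers of the last equation form two conjugate pairs, so $D(c\la,0)>0$. Hence there is a positive eigenvalue.

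(3) Let $j\geq4$ be the order of the zero of $D(\cdot,0)$ at $\La=0$. The $j$ small roots $\La(\xi)$ are Puiseux series in $\xi$. Their product has order exactly $\xi^4$, because $D(0,\xi)=(1-e^{i\xi})^4$. Let $\gamma\xi^\nu$ be the leading term of one root. All small roots are imaginary for small real $\xi$ of either sign, so $\gamma$ and $\gamma e^{i\pi\nu}$ are both imaginary. Thus $\nu$ is a positive integer. It follows that $j=4$ and that every $\nu$ equals $1$. By \eqref{Dlow}, $\det\Sigma\neq0$, and the eigenvalues of $B\Sigma$ are the real numbers $i/(2\gamma)$. \qed

\subsection{Proof of Proposition \ref{p:nec}}
We have $n_+(\Sigma)\geq2$ by \eqref{P2} and $n_-(\Sigma)\geq1$ by \eqref{V}. As $\det\Sigma>0$, this gives $n_-(\Sigma)=2$. Also $\tr B\Sigma=0$, since $B(v)=B(v_*)=0$. So $B\Sigma$ has eigenvalues $\mu_1,\mu_2$ of opposite signs. The forms
\[
F_j=\Sigma-\mu_jB,\qquad j=1,2,
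\]
are singular, so each satisfies $n_+\leq1$ or $n_-\leq1$. On every plane $h\otimes\R^2$, both coincide with the form $Q_h(k)=\Sigma(h\otimes k)$.

We will use the reverse Cauchy--Schwarz inequality. If $n_+(F)\leq1$ and $x,x'$ are joined by a path in $\{F>0\}$, then
\begin{equation}\label{RCS}
F(x,x')\geq\sqrt{F(x)F(x')}>0 .
\end{equation}
Indeed, the squared inequality holds because $F$ is not positive definite on any plane. The sign follows by continuity.

\emph{Step 1: one of the $F_j$ has $n_-\geq2$.} By \eqref{split}, $\Sigma$ has two negative squares on the hyperplane $Z(m)=0$. This hyperplane contains $\Psi_*=(s-m)\otimes1$, and $\Sigma(\Psi_*)<0$ by \eqref{V}. So it contains a $\Sigma$-negative plane through $\Psi_*$. Since $B\Psi_*=-v_*(m)$, the vector $\Psi_*$ is $B$-orthogonal to the whole hyperplane. Hence $B$ has rank at most one on our plane, and is semidefinite there. One of the $F_j$ is therefore negative definite on the plane. Say that it is $F_1$. Then $n_+(F_1)\leq1$.

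\emph{Step 2: $n_+(F_2)\leq1$ as well.} Otherwise $n_-(F_2)\leq1$. The kernels of $F_1$ and $F_2$ intersect trivially. For this step only, add to $\Sigma$ a small multiple of a form that is negative definite on $\ker F_1$ and positive definite on $\ker F_2$. Then $n_+(F_1)\leq1$ and $n_+(F_2)\geq3$, while \eqref{P1} persists. Consequently every $Q_h$ with $h\neq0$ has exactly one positive eigenvalue.

For $0\leq t\leq1$, let $h_t^\pm=(1-t)h_-\pm th_+$. Let $k_t$ be a continuous unit eigenvector for the positive eigenvalue of $Q_{h_t^-}$. By \eqref{P1},
\[
Q_{h_t^+}(k_t)\geq Q_{h_t^-}(k_t)>0 .
\]
So the two paths $h_t^\pm\otimes k_t$ lie in $\{F_1>0\}$. They join $h_-\otimes k_0$ to both $h_+\otimes k_1$ and $-h_+\otimes k_1$. This contradicts \eqref{RCS}.

\emph{Step 3: conclusion.} Suppose that \eqref{S} fails. Then $Q_{h_t^+}$ has a positive eigenvalue for $0<t<1$. By \eqref{P2}, it also has one for $t=0,1$. This eigenvalue is the only positive one, so it has a continuous eigenvector. At $t=0$, we can join $h_+$ to that eigenvector, or to its negative, within $\{Q_{h_-}>0\}$. The same holds for $h_-$ at $t=1$.

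We obtain a path of product tensors, on which $\Sigma>0$, from $\Psi_1=h_-\otimes h_+$ to one of the two vectors $\Psi_2=\pm h_+\otimes h_-$. Along it $F_1=F_2=\Sigma$. So \eqref{RCS} gives
\[
F_j(\Psi_1,\Psi_2)\geq\sqrt{\Sigma(\Psi_1)\Sigma(\Psi_2)},\qquad j=1,2 .
\]
Since $\Sigma$ is a convex combination of $F_1$ and $F_2$, it satisfies the same inequality. But $\Psi_1,\Psi_2$ form a basis of $\Pi$, on which $\Sigma$ is positive definite. This contradicts the Cauchy--Schwarz inequality. \qed

\section{The dnoidal waves: proof of Corollary \ref{c:dn}}\label{s:dn}

By scaling, $\Theta(\Phi)=(2-\ka^2)\Theta(dn)$. For the profile $dn$, we have $\si(1)=K$, $\si(s)=\pi/2$ and $\si(s^2)=E$. By \eqref{fp}, $\rho(s^j)$ is the Hadamard finite part of
\[
\ka^{-4}\int_0^K dn^j\,sn^{-2}cn^{-2}\,dx .
\]
The finite parts of $\int_0^Ksn^{-2}$ and $\int_0^Kcn^{-2}$ are $K-E$ and $K-E/\ka'^2$. Those of $\int_0^Kdn\,sn^{-2}$ and $\int_0^Kdn\,cn^{-2}$ vanish. Now use $1=sn^2+cn^2$, $dn^2=cn^2+\ka'^2sn^2$ and $\rho((1-s^2)(s^2-\ka'^2))=K$. This gives
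\[
\rho(1)=-R_0,\quad \rho(s^2)=R_2,\quad \rho(s^4)=-\ka'^2R_0,\quad \rho(s)=\rho(s^3)=0 .
\]
Both constants are positive, since $\ka'^2R_0=3\int_0^Ksn^2cn^2\,dx$ and $R_2=\int_0^Ksn^2cn^2dn^{-2}\,dx$. For $h=\pm(s+t)$, we get
\[
\inf_\tau\big(-\rho(h^2(s-\tau)^2)\big)=\mathcal J(t^2),\qquad
\mathcal J(x)=\ka'^2R_0-R_2x-\frac{4R_2^2x}{R_0x-R_2},
\]
where we set $\mathcal J=-\infty$ for $R_0x\leq R_2$. For $h=1$, the infimum is $-R_2<0$.

The function $\mathcal J$ is concave. By \eqref{fp}, it is negative at $x=\ka'^2$ and $x=1$, which correspond to $h_\mp$. Next,
\[
\mathcal J(\ka')=\frac{\ka'(\ka'R_0-3R_2)(\ka'R_0+R_2)}{\ka'R_0-R_2}>0 .
\]
Indeed, Landen's transformation, with $\ka_1=(1-\ka')/(1+\ka')$, gives
\[
\ka^4\ka'(\ka'R_0-3R_2)=(1+\ka')^3\big[(2-\ka_1^2)E(\ka_1)-2(1-\ka_1^2)K(\ka_1)\big]>0 .
\]
Hence $\Theta>0$, and $\mathcal J(t^2)>0$ only if $\ka'<|t|<1$. The values $t\in(-1,-\ka')$ are not admissible in \eqref{Theta}. The formula for $c_\infty$ follows.

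As $\ka\to0$, we have $R_0\to3\pi/16$ and $R_2\to\pi/16$, and the maximizer tends to $1$. So $\Theta\to0$. As $\ka\to1$, we have $\ka'^2R_0\to1$, $E\to1$ and $R_2=O(K)$. The bound $\mathcal J\leq\ka'^2R_0$ and the choice $t=\sqrt{\ka'}$ then show that $\Theta\to1$. \qed

\medskip
With the same moments, part (3) of Theorem \ref{t:power} reads
\[
\frac{4c^2}{1-c^2}\geq\frac{(4E-\pi^2/K)\big((2-\ka^2)E-2\ka'^2K\big)}{(2-\ka^2)(E^2-\ka'^2K^2)} .
\]
This recovers Theorem 1 of \cite{HSS}. In the arXiv version, the square on the last $K$ appears in the derivation but is missing from the statement.

\section{Instability by period doubling: proof of Theorem \ref{t:example}}\label{s:example}

We first find a chain with the required properties, and then approximate it by waves.

\subsection{A chain with four beads}
For a large number $R$, take the nodes $0,\frac13,\frac23,1$ with the vectors $e(0)$, $\sqrt R\,e(\frac13)$, $\sqrt R\,e_2$, $e(1)$. The four tensors $v_i$ are independent, so $\Sigma$ has signature $(2,2)$. The nonzero entries of $W$ below the diagonal form the matrix
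\[
L=(W_{ij})_{i>j}=\begin{pmatrix}\sqrt R/9&0&0\\2\sqrt R/3&R/3&0\\1&4\sqrt R/9&-\sqrt R/3\end{pmatrix},
\]
with rows $i=1,2,3$ and columns $j=0,1,2$. The characteristic polynomial of $B\Sigma$ is that of $\ve W$, namely
\[
x^4-\frac{R^2}{81}(9x^2+4x-4)+O(R)\,x^2+O(R)\,x .
\]
For large $R$ it has four distinct real roots. Two are asymptotic to $\pm R/3$, and two tend to the roots of $9x^2+4x-4$.

Now take $\xi=\pi$, so that $C=0$ in Lemma \ref{l:pencil}. The numbers $\mu^2$ are then the eigenvalues of
\[
\diag(1,1,-1)\,L\,\diag(-1,1,1)\,L^T .
\]
By the Cauchy--Binet formula, their second elementary symmetric function is
\[
-(W_{10}W_{21})^2-(W_{21}W_{32})^2+O(R^2).
\]
The displayed terms have order $R^3$, so this is negative for large $R$. Hence some $\mu$ is not real, and $D(\cdot,\pi)$ has a zero with $\Re\La\neq0$. Fix such an $R$.

\subsection{Realization by a wave}
Let $\chi_0\geq0$ be smooth on $(0,\infty)$, equal to $x^{-1/2}$ on $(0,1]$ and zero on $[2,\infty)$, with $\int_1^2\chi_0^3=1$. Let $\chi_1,\chi_2\geq0$ be smooth and compactly supported, with $\int\chi_1^3=\int\chi_2=R$. For small $\eta>0$, let $0\leq\chi_3\leq1$ be smooth, equal to $1$ on $[\eta,1-\eta]$ and supported in $(\eta/2,1-\eta/2)$. Put $c=\eta^{1/4}$ and, on $(0,1)$,
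\[
\chi=\eta^{-1/3}\Big[\chi_0\Big(\frac s\eta\Big)+\chi_0\Big(\frac{1-s}\eta\Big)+\chi_1\Big(\frac{s-1/3}\eta\Big)\Big]+\chi_2\Big(\frac{s-2/3}{\sqrt\eta}\Big)+\eta\chi_3 .
\]
The function $\chi^{-2}$ is smooth on $[0,1]$ and positive inside, with simple zeros at the ends. Let $f$ be a smooth extension of $ws-\frac12(\chi^{-2})'$. Then $\vp'^2=\chi^{-2}(\vp)$ defines a periodic wave of \eqref{B} with speed $c$.

Let $\eta\to0$. We have $r_-=-2(\eta/s)^{1/2}$ near $s=0$, and symmetrically near $s=1$. So the end masses $m_\pm^{2\eta}$ tend to $-1$. On the two end layers of width $2\eta$, the coefficients of \eqref{regular} tend to zero in $L^1$. Between the layers, $\chi^3\,ds$ concentrates to mass $R$ at $1/3$, and $c^{-2}\chi\,ds$ concentrates to mass $R$ at $2/3$. Hence $M(\La)$ converges locally uniformly to the matrix of the chain, and $\Sigma=BM'(0)$ converges too.

For small $\eta$, the wave is therefore $2T$-unstable, by Hurwitz's theorem. Its matrix $\Sigma$ has signature $(2,2)$, so it is $T$-stable by Proposition \ref{p:low}. The eigenvalues $\mu_j$ of $B\Sigma$ are real, distinct and nonzero. By \eqref{Dlow}, the four small roots are $\La_j=i\xi/(2\mu_j)+O(\xi^2)$. The symmetry $\La\mapsto-\bar\La$ must fix each of them, so they are purely imaginary. Thus the wave is modulationally stable. \qed

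\end{document}
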